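\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Thom's Transversality Theorem at All Orders of Tangency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $A$ be a smooth submanifold of a space of $p$-jets. We give the optimal lower bound for the codimension of the set of maps having tangencies of prescribed orders with $A$. The bound depends only on these orders and on $p$. It follows that, in a generic family with finitely many parameters, all tangencies are finitely determined and the bifurcation set has locally finite volume in codimension one. Generic paths have only Morse tangencies when $p\leq 1$, and this fails for every $p\geq 2$.

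\medskip
\noindent\textbf{R\'esum\'e.}
Soit $A$ une sous-vari\'et\'e lisse d'un espace de jets. On minore de fa\c{c}on optimale la codimension de l'ensemble des applications ayant avec $A$ des tangences d'ordres donn\'es. Dans une famille g\'en\'erique, toutes les tangences sont donc de d\'etermination finie.

\medskip
\noindent\textbf{Sommario.}
Sia $A$ una sottovariet\`a liscia di uno spazio di getti. Diamo una stima ottimale della codimensione dell'insieme delle mappe che hanno con $A$ tangenze di ordini assegnati. In una famiglia generica tutte le tangenze sono quindi finitamente determinate.

\medskip
\noindent MSC: 58A20, 58B15, 58K40, 57R45.

\section{Introduction}

A typical function of one variable has only simple zeros, and each further order of vanishing costs one more condition. In a generic family with $d$ parameters, no zero has multiplicity larger than $d+1$. One might expect the same count when the equation $f=0$ is replaced by an equation involving the derivatives of $f$. The following example shows that this is wrong. Fix $p\geq 1$, and let
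\begin{equation}\label{taylor}
Tf(x)=\sum_{i=0}^p\frac{(-x)^i}{i!}f^{(i)}(x)
\end{equation}
be the value at the origin of the Taylor polynomial of $f$ at $x$. The equation $Tf(x)=0$ defines a smooth hypersurface in the space of $p$-jets. Since $Tf(x)=f(0)+O(x^{p+1})$, every path $f_t$ along which $f_t(0)$ changes sign produces a zero of $Tf_t$ of multiplicity at least $p+1$. With $d$ parameters one can force multiplicity $d+p$. Our main result is that this example is the worst one, in all dimensions and among all smooth conditions on $p$-jets.

To state it we need a notion of multiplicity. Let $X$ and $Y$ be manifolds of dimensions $n$ and $m$, and let $A\subset J^p(X,Y)$ be a submanifold of codimension $c$, with $1\leq c\leq n$. Finite dimensional manifolds and submanifolds are always $C^\infty$ and second countable. Given $j^p_xf\in A$, choose local coordinates and a local submersion $\Phi$ to $\R^c$ whose zero set is $A$, and put
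$$
g(y)=\Phi(j^p_{x+y}f).
$$
Let $G$ be the Taylor polynomial of degree $r$ of $g$ at $0$. We define the \textbf{order} $\rho(f,x)$ as the least $r\geq 1$ for which there is $\epsilon>0$ such that
\begin{equation}\label{kuo}
|G(y)|+|y|\,|\xi\, dG(y)|\geq \epsilon |y|^r
\end{equation}
for all $y\in\C^n$ with $|y|\leq\epsilon$ and all unit row vectors $\xi\in\C^c$. We set $\rho(f,x)=\infty$ if there is no such $r$, and $\rho(f,x)=0$ if $j^p_xf\notin A$.

The order is $1$ exactly at the transverse intersections. A point of order at least $2$ is called a \textbf{tangency}, and its \textbf{corank} is the dimension of the cokernel of $dg(0)$. When $n=1$, the order is the multiplicity of the zero of $g$. In general, Kuo's theorem \cite{K} says that the real form of \eqref{kuo} makes the germs of $g^{-1}(0)$ and $G^{-1}(0)$ homeomorphic. The complex form implies in addition that $g$ is finitely determined for smooth contact equivalence, see Lemma \ref{arcs}.

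Following Bernard and Mandorino \cite{BM}, we call $A$ \textbf{non-degenerate} if it is transverse to the Cartan distribution of $J^p(X,Y)$. This always holds when $p=0$. We set
$$
q=\begin{cases}1&\text{if $A$ is non-degenerate,}\\ p&\text{otherwise,}\end{cases}
\qquad\qquad k(r)=\max(1,\,r+1-q).
$$
Codimension in a function space is measured as in \cite{BM}. A set is \textbf{rectifiable of codimension $k$} if it is a countable union of sets $\varphi(Z)$, where $\varphi$ is a $C^1$ Fredholm map of some index $i$ and $Z$ lies in a Lipschitz graph of codimension $k+i$. For $k\geq1$, such a set is Baire meager and Aronszajn null. We denote by $B^n$ the open unit ball of $\R^n$.

\begin{thm}\label{maps}
Let $A$ be a smooth submanifold of $J^p(X,Y)$ of codimension $c\leq n$.
\begin{itemize}
\item Let $X=B^n$, let $r_1,\dots,r_N\geq1$, and let $\sigma>p+\max r_i$. The set of maps $f\in C^\sigma(\bar B^n,Y)$ for which there are distinct points $x_i$ with $\rho(f,x_i)>r_i$ is rectifiable of codimension $k(r_1)+\dots+k(r_N)$.
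\item Let $P$ be a manifold of dimension $d$. For a residual set of families in $C^\infty(X\times P,Y)$, we have
\begin{equation}\label{count}
\sum_{x\text{ tangency of }f_t}\max\big(1,\,\rho(f_t,x)-q\big)\leq d\qquad\text{for every }t\in P.
\end{equation}
\end{itemize}
\end{thm}

For $d=0$, inequality \eqref{count} is Thom's transversality theorem. For general $d$, it says that each $f_t$ has at most $d$ tangencies, all of order at most $d+q$. Near each of them, the set $(j^pf_t)^{-1}(A)$ is homeomorphic to a real algebraic germ defined by equations of degree at most $d+q$. By Hardt's theorem \cite{H}, its local topological type belongs to a finite list which depends only on $n$ and $d+q$. The maps with infinitely many tangencies, or with a tangency which is not finitely determined, have infinite codimension. The value $k(r)$ cannot be increased for any $n$, $c$, $p$ and $r$, see Section \ref{optimal}.

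We follow the strategy proposed by Gromov \cite[p.~33]{G}, which is to bound the codimension of the exceptional jets and then project. Whether $\rho(f,x)>r$ depends only on $j^{p+r}_xf$, so we can define
$$
\tilde A_r=\big\{j^{p+r}_xf:\ \rho(f,x)>r\big\}\subset J^{p+r}(X,Y).
$$

\begin{thm}\label{jets}
Let $A$ be a smooth submanifold of $J^p(X,Y)$ of codimension $c\leq n$.
\begin{itemize}
\item For each $r\geq1$, the set $\tilde A_r$ is contained in a countable union of smooth submanifolds of codimension $n+k(r)$.
\item For each $\kappa\geq1$, the $(p+1)$-jets of tangencies of corank at least $\kappa$ are contained in a countable union of smooth submanifolds of codimension $n+\kappa$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{maps}]
Consider the evaluation map
$$
(x_1,\dots,x_N,f)\longmapsto \big(j^{p+r_1}_{x_1}f,\dots,j^{p+r_N}_{x_N}f\big),
$$
defined for distinct points $x_i$. It is a $C^1$ submersion, by \cite[Theorem 10.4]{AR} and the use of bump functions. By Theorem \ref{jets}, the preimage of $\tilde A_{r_1}\times\dots\times\tilde A_{r_N}$ is covered by countably many $C^1$ submanifolds of codimension $Nn+\sum k(r_i)$. The projection on the last factor is Fredholm of index $Nn$. This gives the first point.

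If \eqref{count} fails, then some $f_t$ has distinct points $x_i$ with $\rho(f_t,x_i)>r_i$, where $\sum k(r_i)=d+1$. Fix $N$ and the $r_i$. In the space of $N$-fold multijets of maps $X\times P\to Y$, we are requiring that the $N$ parameters coincide and that the partial jets in $x$ belong to the sets $\tilde A_{r_i}$. This condition is covered by countably many submanifolds of codimension
$$
(N-1)d+Nn+d+1=N(n+d)+1 .
$$
The multijet of a generic family avoids them, by the easy case of the multijet transversality theorem \cite[II.4.13]{GG}.
\end{proof}

Finite determinacy gives much more than rectifiability for the set of non-transverse members of a family. We call a tangency \textbf{Morse} if $g$ is contact equivalent to $(y_1,\dots,y_{c-1},\pm y_c^2\pm\dots\pm y_n^2)$.

\begin{thm}\label{bif}
Assume that $X$ is compact and $A$ is closed, and let $d=\dim P\geq1$. For a generic family, the set $\Delta$ of parameters $t$ such that $j^pf_t$ is not transverse to $A$ is closed, and the following holds.
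\begin{itemize}
\item Locally, $\Delta$ lies in the zero set of a smooth function whose Taylor series vanishes nowhere. Hence $\Delta$ is covered by countably many smooth hypersurfaces, and has locally finite $(d-1)$-dimensional Hausdorff measure.
\item If $P$ is compact, the sets $(j^pf_t)^{-1}(A)$, $t\in P$, fall into finitely many homeomorphism types.
\item If $d=1$, then $\Delta$ is discrete, and $f_t$ has exactly one tangency for each $t\in\Delta$. If moreover $p\leq1$ or $A$ is non-degenerate, this tangency is Morse, and $(j^pf_t)^{-1}(A)$ undergoes a single Morse surgery.
\end{itemize}
\end{thm}

The restriction in the last point is necessary. For a hypersurface $A$ and $p\geq1$, the Milnor number of a tangency in a generic path is at most $p^n$, and this value is attained. Also, one cannot hope to stratify $\Delta$ by the type of the tangencies: with two parameters, triple zeros can persistently occur on a Cantor set.

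Let us compare these statements with earlier work. The set $\tilde A_1$ is the set of non-transverse jets. The bound $n+1$ on its codimension is used by Eliashberg and Mishachev \cite[Section 2.3]{EM}. Bernard and Mandorino \cite{BM} prove it when $A$ is analytic or non-degenerate, and conjecture it for all smooth $A$. The case $r=1$ of Theorem \ref{jets} is their conjecture, with ``is a union'' read as ``is contained in a union'', which is what their application requires. Our subject is the whole sequence of sets $\tilde A_r$.

For $A=\{df=0\}$, the strata of low codimension are described by Cerf \cite{C}. That finite topological determinacy fails only in infinite codimension, for maps subject to no constraint, goes back to Thom \cite{Th}; see also \cite{dP}. The closest result to ours is Tougeron's quasi-transversality theorem \cite[Chapter VII]{To}, which gives infinite codimension for algebraic conditions on jets. To our knowledge, neither the qualitative statement for smooth $A$ nor the optimal rate for algebraic $A$ was known. The usual codimension counts for the germ $g$ do not transfer to $f$, because the map from jets of $f$ to jets of $g$ is far from being a submersion, as \eqref{taylor} shows.

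The proof has two parts. In the first, we show that the linear conditions imposed on a variation of $f$ determine the motion of the tangency point, which accounts for the term $n$. In the second, we count these conditions by differentiating along an arc on which \eqref{kuo} fails. There is one condition in each degree, except at the roots of an indicial polynomial of degree at most $p$. Differentiation along arcs is a standard way of proving Bertini theorems, see Teissier \cite{Te}. Indicial polynomials play a similar role for formal solutions of ordinary differential equations, see \cite{DL}.

Section \ref{prelim} contains preliminaries. Theorem \ref{jets} is proved in Section \ref{main}, together with a version in which $A$ depends on parameters. Theorem \ref{bif} is proved in Section \ref{bifsec}, and the examples are in Section \ref{examples}.

\section{Arcs, flat points, formal submanifolds}\label{prelim}

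\subsection{Arcs}

Let $K$ be a field of characteristic zero. We denote by $\mm$ the ideal generated by $y_1,\dots,y_n$. The order $\ord$ of a vector of power series in one variable $s$ is the least order of its components.

An \textbf{$r$-arc} for $G\in K[[y]]^c$ is a pair $(\gamma,\xi)\in K[[s]]^n\times K[[s]]^c$ such that $\nu=\ord\gamma$ is finite and positive, $\xi(0)\neq0$, and
\begin{equation}\label{arc}
\ord G(\gamma)>r\nu,\qquad \ord\big(\xi\, dG(\gamma)\big)>(r-1)\nu .
\end{equation}
These conditions involve only $G$ modulo $\mm^{r+1}$, and only the coefficients of $\gamma$ and $\xi$ up to $s^{r\nu}$. An $r$-arc is also an $r'$-arc for $r'\leq r$.

\begin{lem}\label{arcs}
Let $j^p_xf\in A$, let $\rho=\rho(f,x)$, and let $\hat g$ be the Taylor series of $g$.
\begin{enumerate}
\item We have $\rho>r$ if and only if $\hat g$ has an $r$-arc over $\C$. The order does not depend on the choices made, and it is $1$ if and only if $dg(0)$ is onto.
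\item If $\rho<\infty$, the ideal generated by the components of $\hat g$ and the $c\times c$ minors of $d\hat g$ has finite codimension. Hence $g$ is finitely determined for contact equivalence.
\item A tangency of order $2$ and corank $1$ is Morse.
\item If $c=1$, the Milnor number of $g$ is at most $(\rho-1)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
1. A truncated $r$-arc, evaluated at small real $s$, violates \eqref{kuo}. Conversely, assume that \eqref{kuo} fails for all $\epsilon$. Consider the semialgebraic set of triples $(y,\xi,\epsilon)$ with $0<|y|\leq\epsilon$ and $|\xi|=1$ which violate it. By the curve selection lemma, this set contains a real analytic curve along which $\epsilon\to0$, and this curve gives an $r$-arc.

Other choices replace $\hat g$ by $U\cdot(\hat g\circ\psi)$, with $U$ an invertible matrix and $\psi$ a change of coordinates. This preserves the existence of $r$-arcs. Finally, a $1$-arc exists if and only if $dg(0)$ has a non-zero kernel and a non-zero cokernel. Since $c\leq n$, the second property implies the first.

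2. If the codimension is infinite, the ideal vanishes on a non-zero formal arc $\gamma$ over $\C$. We can then choose $\xi\in\C[[s]]^c$ with $\xi(0)\neq0$ and $\xi\, d\hat g(\gamma)=0$. This is an $r$-arc for every $r$. Finite codimension of this ideal is the criterion of Tougeron and Mather for finite determinacy \cite{To,M3}.

3. The germ is contact equivalent to $(y_1,\dots,y_{c-1},h(y_c,\dots,y_n))$ with $dh(0)=0$. A non-zero vector $\omega$ in the kernel of the Hessian of $h$ would give the $2$-arc $\gamma=s\omega$, $\xi=(0,\dots,0,1)$.

4. Let $\gamma$ be an arc of order $\nu$. If $\ord d\hat g(\gamma)>(\rho-1)\nu$, then integration gives $\ord\hat g(\gamma)>\rho\nu$, contradicting the first point. By the valuative criterion, $\mm^{\rho-1}$ lies in the integral closure of the Jacobian ideal. This ideal has $n$ generators, so its codimension equals its multiplicity, which is at most the multiplicity $(\rho-1)^n$ of $\mm^{\rho-1}$.
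\end{proof}

The first point holds for maps of class $C^{p+r}$, with a Taylor polynomial in place of $\hat g$.

\subsection{Flat points}

The next lemma is the decomposition used at the beginning of the classical proof of Sard's theorem. A function is \textbf{flat} at a point if its Taylor series there is zero.

\begin{lem}\label{flat}
Let $h_1,\dots,h_e$ be smooth functions on a manifold, and let $j\geq0$. Assume that there is no submanifold $M$ of codimension less than $j$ with a point at which all the restrictions $h_i|_M$ are flat. Then the common zero set $Z$ of the $h_i$ is contained in a countable union of submanifolds of codimension $j$.
\end{lem}

\begin{proof}
We cover $Z$ by countably many submanifolds of codimension $j'$, by induction on $j'\leq j$. Let $M$ be a submanifold of codimension $j'<j$, which we may assume has global coordinates. At each point of $Z\cap M$, some $h_i|_M$ vanishes to finite order. So the point belongs to one of the countably many hypersurfaces $\{\partial^\beta h_i=0,\ d\,\partial^\beta h_i\neq0\}$ of $M$.
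\end{proof}

\subsection{The field of a formal submanifold}\label{field}

Write $J^\ell=J^\ell(\R^n,\R^m)$, with coordinates $x_i$ and $u_\alpha\in\R^m$, $|\alpha|\leq\ell$. We denote by $\alpha+i$ the multi-index obtained by adding $1$ to the $i$-th entry of $\alpha$.

Let $M\subset J^\ell$ be a submanifold and let $a\in M$. Let $M'\subset J^{\ell+1}$ and $M''\subset J^{\ell+2}$ be the preimages of $M$, and choose $a''\in M''$ above $a$. On $M''$ we use local coordinates $z$ centred at $a''$, made of coordinates on $M$ and of the components of the $u_\alpha$ with $|\alpha|>\ell$, suitably translated.

Let $K$ be an algebraic closure of the fraction field of $\R[[z]]$. The derivations $\partial/\partial z_j$ extend uniquely to $K$, and the extensions commute. Their $K$-linear span $\mathcal T$ has dimension $\dim M''$ and is closed under brackets.

A smooth function defined near $a''$ in $J^{\ell+2}$ gives an element of $K$, namely the Taylor series of its restriction to $M''$. We denote this element by the same letter. Two simple facts will be used.
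\begin{itemize}
\item The rank over $K$ of a matrix of smooth functions is at least its rank at $a''$.
\item An identity which holds for all tangent vectors to $J^{\ell+2}$, and is linear in the vector with smooth coefficients, holds in $K$ for all $\delta\in\mathcal T$. Indeed, it holds for $\delta=\partial/\partial z_j$.
\end{itemize}

\section{The codimension of the exceptional jets}\label{main}

Theorem \ref{jets} is local, so we work in coordinates and assume that $A=\Phi^{-1}(0)$ for a submersion $\Phi$ defined on an open subset of $J^p$. Let $\ell=p+r$. The coefficients of the Taylor polynomial $G$ of degree $r$ of $y\mapsto\Phi(j^p_{x+y}f)$ are smooth functions of $j^\ell_xf$. Thus each pair $(M,a)$ as in Section \ref{field}, with $a$ above the domain of $\Phi$, gives a polynomial map $G\in K[y]^c$.

\begin{prop}\label{core}
If $G$ has an $r$-arc over $K$, then $\codim M\geq n+k(r)$. If $G(0)=0$ and $dG(0)$ has corank at least $\kappa\geq1$ over $K$, then $\codim M\geq n+\kappa$.
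\end{prop}

\begin{proof}[Proof of Theorem \ref{jets}]
Fix $\nu$, and consider the polynomial maps of degree at most $r$ having an $r$-arc with $\ord\gamma=\nu$. Only finitely many coefficients of the arc are involved. By elimination of quantifiers for algebraically closed fields, this set is a finite union of sets of the form
$$
\{h_0\neq0,\ h_1=\dots=h_e=0\}.
$$
The polynomials $h_i$ have integer coefficients, and the same description is valid over every algebraically closed field of characteristic zero.

By Lemma \ref{arcs}, $\tilde A_r$ is the union of the preimages of these sets under the smooth map $G$, for all $\nu$. Consider one of them, and work in the open set where $h_0(G)\neq0$. Suppose that the functions $h_1(G),\dots,h_e(G)$, restricted to a submanifold $M$, are flat at a point $a$. Then they are zero in $K$, while $h_0(G)$ is not. So $G$ has an $r$-arc over $K$, and $\codim M\geq n+k(r)$ by Proposition \ref{core}. Lemma \ref{flat} gives the first point.

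The second point follows in the same way, taking $r=1$ and using the components of $G(0)$ and the minors of size $c-\kappa+1$ of $dG(0)$.
\end{proof}

We now prove Proposition \ref{core}.

\subsection{Relations between the contact forms}

This subsection applies to any submanifold $M\subset J^\ell$. For $\delta\in\mathcal T$ and $|\alpha|\leq\ell+1$, set
$$
v(\delta)=(\delta x_1,\dots,\delta x_n),\qquad
\theta_\alpha(\delta)=\delta u_\alpha-\sum_i u_{\alpha+i}\,\delta x_i,\qquad
\phi_\delta(y)=\sum_{|\alpha|\leq\ell+1}\theta_\alpha(\delta)\frac{y^\alpha}{\alpha!}.
$$
One should think of $v(\delta)$ as the variation of the point and of $\phi_\delta$ as the variation of the map. The $\phi_\delta$ form a subspace $W$ of the space $V$ of polynomial maps $K^n\to K^m$ of degree at most $\ell+1$.

A \textbf{relation} is a family of row vectors $\mu^\alpha\in K^m$, $|\alpha|\leq\ell+1$, such that
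$$
\sum_\alpha\mu^\alpha\theta_\alpha(\delta)=0\qquad\text{for all }\delta\in\mathcal T.
$$
We identify it with the polynomial $\mu=\sum\mu^\alpha\eta^\alpha$ in new variables $\eta_1,\dots,\eta_n$, so that it has a degree. The space $\Rel$ of relations is the annihilator of $W$, hence $\dim\Rel=\dim V-\dim W$. Taking for $\delta$ the derivative with respect to a component of $u_\alpha$ with $|\alpha|=\ell+1$, we see that all relations have degree at most $\ell$.

\begin{lem}\label{raise}
Let $\mu\neq0$ be a relation of degree $j$. Assume that some $\delta_0\in\mathcal T$ satisfies $v(\delta_0)\neq0$ and $\theta_\alpha(\delta_0)=0$ for $|\alpha|\leq j+1$. Then there is a relation of degree $j+1$.
\end{lem}

\begin{proof}
For $|\alpha|\leq\ell$, the structure equation $d\theta_\alpha=\sum_i dx_i\wedge\theta_{\alpha+i}$ reads
$$
\delta_0\big(\theta_\alpha(\delta)\big)-\delta\big(\theta_\alpha(\delta_0)\big)-\theta_\alpha([\delta_0,\delta])
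=\sum_i\big(\delta_0x_i\;\theta_{\alpha+i}(\delta)-\delta x_i\;\theta_{\alpha+i}(\delta_0)\big).
$$
For $|\alpha|\leq j$, this reduces to
$$
\delta_0\big(\theta_\alpha(\delta)\big)=\theta_\alpha([\delta_0,\delta])+\sum_i\delta_0x_i\;\theta_{\alpha+i}(\delta).
$$
Apply $\delta_0$ to the equality $\sum\mu^\alpha\theta_\alpha(\delta)=0$. The terms involving the bracket add up to zero, because $[\delta_0,\delta]\in\mathcal T$. What remains says that
$$
\sum_\alpha(\delta_0\mu^\alpha)\,\eta^\alpha+\Big(\sum_i\delta_0x_i\;\eta_i\Big)\mu
$$
is a relation. Its degree is exactly $j+1$.
\end{proof}

\begin{prop}\label{formula}
If $\Rel\neq0$, then $\codim M=n+\dim\Rel$.
\end{prop}

\begin{proof}
Let $\delta$ be such that $\phi_\delta=0$. Lemma \ref{raise}, applied to a relation of maximal degree, shows that $v(\delta)=0$. Then $\delta$ annihilates all the coordinates of $J^{\ell+1}$. Since $M'$ is immersed in $J^{\ell+1}$, the derivation $\delta$ is a combination of the derivatives with respect to the $u_\alpha$ with $|\alpha|=\ell+2$. Conversely, these derivatives satisfy $\phi_\delta=0$. Hence
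$$
\dim W=\dim M'=\dim J^{\ell+1}-\codim M .
$$
We conclude because $\dim V=\dim J^{\ell+1}-n$.
\end{proof}

\subsection{The variation of $G$}

A tangent vector to $J^{\ell+2}$ at $j^{\ell+2}_xf$ is the velocity at $\epsilon=0$ of a curve
$$
\epsilon\longmapsto j^{\ell+2}_{x+\epsilon v}\big(f+\epsilon\phi(\cdot-x)\big),
$$
with $\phi$ polynomial. The value of $\theta_\alpha$ on this vector is $\partial^\alpha\phi(0)$. The corresponding derivative of $g$ is
$$
dg(y)\,v+\sum_{|\alpha|\leq p}\Phi_{u_\alpha}(j^p_{x+y}f)\,\partial^\alpha\phi(y),
$$
where $\Phi_{u_\alpha}$ is the $c\times m$ matrix of partial derivatives. Let $L_\alpha(y)$ be the Taylor polynomial of degree $r$ of $\Phi_{u_\alpha}(j^p_{x+y}f)$, and set $L=\sum L_\alpha(y)\partial^\alpha$. Passing to $K$, we obtain
\begin{equation}\label{variation}
\delta G\equiv (dG+H)\,v(\delta)+L\phi_\delta \pmod{\mm^{r+1}}
\qquad\text{for all }\delta\in\mathcal T.
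\end{equation}
Here $\delta$ acts on the coefficients of $G$. The matrix $H$ is homogeneous of degree $r$ in $y$; it is the differential of the term of degree $r+1$ of $g$.

\begin{lem}\label{first}
Assume that $G(0)=0$, and let $\xi_0\in K^c$ be a non-zero row vector such that $\xi_0\,dG(0)=0$. Then
$$
\mu=\sum_{|\alpha|\leq p}\xi_0\Phi_{u_\alpha}\,\eta^\alpha
$$
is a non-zero relation. If $A$ is non-degenerate, its degree is $p$.
\end{lem}

\begin{proof}
We have $\delta G(0)=0$. Setting $y=0$ in \eqref{variation} and multiplying by $\xi_0$ shows that $\mu$ is a relation. The hypothesis on $\xi_0$ reads
\begin{equation}\label{total}
\xi_0\Big(\Phi_{x_i}+\sum_{|\alpha|\leq p}\Phi_{u_\alpha}u_{\alpha+i}\Big)=0,\qquad 1\leq i\leq n .
\end{equation}
If $\mu=0$, then \eqref{total} gives $\xi_0\Phi_{x_i}=0$, so that $\xi_0\,d\Phi=0$. This is impossible, since $d\Phi$ has rank $c$ over $K$.

The point $a$ lies above $A$, because $G(0)=\Phi$ vanishes in $K$. Non-degeneracy means that the columns of the $\Phi_{u_\alpha}$ with $|\alpha|=p$, together with the vectors $\Phi_{x_i}+\sum_{|\alpha|<p}\Phi_{u_\alpha}u_{\alpha+i}$, have rank $c$ at each point of $A$. They then have rank $c$ over $K$. If $\mu$ had degree less than $p$, then $\xi_0$ would annihilate all of them by \eqref{total}.
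\end{proof}

The map $\xi_0\mapsto\mu$ is thus linear and injective. Together with Proposition \ref{formula}, this proves the second part of Proposition \ref{core}.

From now on, $(\gamma,\xi)$ is an $r$-arc for $G$ over $K$, and $\nu=\ord\gamma$. Lemma \ref{first} applies to $\xi_0=\xi(0)$. We denote by $\mu_0$ the resulting relation and by $p_0$ its degree, so that $0\leq p_0\leq p$.

\begin{lem}\label{along}
For each $\delta\in\mathcal T$, we have $\ord\big(\xi\,(L\phi_\delta)(\gamma)\big)>(r-1)\nu$. If $v(\delta)=0$, this order is larger than $r\nu$.
\end{lem}

\begin{proof}
Let $\delta$ act on the coefficients of power series in $s$. This operation does not decrease orders. We have
$$
\delta\big(\xi\,G(\gamma)\big)=(\delta\xi)\,G(\gamma)+\xi\,dG(\gamma)\,\delta\gamma+\xi\,(\delta G)(\gamma).
$$
By \eqref{arc} and $\ord\delta\gamma\geq\nu$, the left side and the first two terms on the right have order larger than $r\nu$. Hence so does $\xi\,(\delta G)(\gamma)$. We now use \eqref{variation}. The term $\xi\,(dG+H)(\gamma)\,v(\delta)$ has order larger than $(r-1)\nu$, and it vanishes if $v(\delta)=0$.
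\end{proof}

\subsection{Resonances}

Set $b_\alpha=\xi\,L_\alpha(\gamma)\in K[[s]]^m$, and
$$
e=\min_{|\alpha|\leq p}\big(\ord b_\alpha-\nu|\alpha|\big).
$$
The $b_\alpha(0)$ are the coefficients of $\mu_0$, so
\begin{equation}\label{shift}
e\leq-\nu p_0 .
\end{equation}
Let $\bar b_\alpha$ be the coefficient of $s^{e+\nu|\alpha|}$ in $b_\alpha$. The $\bar b_\alpha$ are not all zero. Write $\gamma=\omega s^\nu+O(s^{\nu+1})$, with $\omega\neq0$, and define a linear form on polynomial maps by
$$
\lambda(\psi)=\sum_{|\alpha|\leq p}\bar b_\alpha\,\partial^\alpha\psi(\omega).
$$
If $\phi$ has its components in $\mm^j$, and $\phi_j$ is its homogeneous part of degree $j$, then
$$
\partial^\alpha\phi(\gamma)=s^{\nu(j-|\alpha|)}\big(\partial^\alpha\phi_j(\omega)+O(s)\big).
$$
This is also true when $|\alpha|>j$, since then $\partial^\alpha\phi_j=0$. Therefore
\begin{equation}\label{lead}
\xi\,(L\phi)(\gamma)=s^{e+\nu j}\big(\lambda(\phi_j)+O(s)\big).
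\end{equation}
We call an integer $j\geq0$ \textbf{resonant} if $\lambda$ vanishes on all homogeneous polynomial maps of degree $j$.

\begin{lem}\label{res}
There are at most $p$ resonant integers.
\end{lem}

\begin{proof}
After a linear change of the variables $y$, we may assume that $\omega=(1,0,\dots,0)$. The form $\lambda$ is still given by a non-zero differential operator of order at most $p$, evaluated at $\omega$. Write $y=(y_1,y')$ and $\alpha=(i,\beta)$ accordingly. Choose $\beta$ and $w\in K^m$ such that the numbers $\bar b_{(i,\beta)}w$ are not all zero. For each integer $j'\geq0$, we have
$$
\lambda\big(y_1^{j'}{y'}^{\beta}w\big)=\beta!\sum_{i\leq p-|\beta|}\big(\bar b_{(i,\beta)}w\big)\,j'(j'-1)\cdots(j'-i+1).
$$
The right side is a non-zero polynomial in $j'$, of degree at most $p-|\beta|$. So at most $p-|\beta|$ of the integers $j=j'+|\beta|$ are resonant. There remain the $|\beta|$ integers $j<|\beta|$.
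\end{proof}

\subsection{End of the proof of Proposition \ref{core}}

By Proposition \ref{formula} and the existence of $\mu_0$, we have to show that $\dim\Rel\geq k(r)$, and we already know that $\dim\Rel\geq1$.

For $0\leq j\leq\ell+1$, let $W_j$ be the space of homogeneous parts of degree $j$ of those elements of $W$ whose components lie in $\mm^j$. Then $\dim W=\sum_j\dim W_j$. Hence $\dim\Rel$ is at least the number of degrees $j$ in which $W_j$ is a proper subspace of the homogeneous polynomial maps. In particular, it is at least the number of non-resonant $j\leq\ell+1$ such that $\lambda$ vanishes on $W_j$.

If $0\leq j\leq r-1+p_0$, then $e+\nu j\leq(r-1)\nu$ by \eqref{shift}. Lemma \ref{along} and \eqref{lead} then show that $\lambda$ vanishes on $W_j$. By Lemma \ref{res},
$$
\dim\Rel\geq r+p_0-p .
$$
If $A$ is non-degenerate, then $p_0=p$ and we get $\dim\Rel\geq r$. Otherwise $p\geq1$, and we need $\dim\Rel\geq r+1-p$. This is proved if $p_0\geq1$. When $p_0=0$, there are two cases.

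Assume first that some $\delta_0\in\mathcal T$ satisfies $v(\delta_0)\neq0$ and $\phi_{\delta_0}\equiv0$ modulo $\mm^r$. Starting from $\mu_0$, Lemma \ref{raise} produces relations of degrees $0,1,\dots,r-1$. They are linearly independent, so $\dim\Rel\geq r\geq r+1-p$.

Assume now that $v(\delta)=0$ whenever $\phi_\delta\equiv0$ modulo $\mm^r$. Since $e+\nu r\leq\nu r$, the second part of Lemma \ref{along} shows that $\lambda$ vanishes on $W_r$ as well. So $\lambda$ vanishes on $W_0,\dots,W_r$, and Lemma \ref{res} gives $\dim\Rel\geq r+1-p$. \qed

\subsection{Submanifolds depending on parameters}

The same proof compares one generic map with all the members of a given family of submanifolds. Let $P$ be a manifold of dimension $d$. Let $\mathcal A\subset J^p(X,Y)\times P$ be a submanifold of codimension $c\leq n$ on which the projection to $P$ is a submersion, and let $A_t$ be its fibres. Set $q=1$ if all the $A_t$ are non-degenerate, and $q=p$ otherwise. We write $\rho_t$ for the order relative to $A_t$.

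\begin{prop}\label{param}
The set of pairs $(j^{p+r}_xf,t)$ such that $\rho_t(f,x)>r$ is contained in a countable union of smooth submanifolds of codimension $n+k(r)$. If $X=B^n$ and $\sigma>p+d+q$, then every map $f\in C^\sigma(\bar B^n,Y)$ outside a rectifiable set of codimension one satisfies
$$
\sum_{x:\ \rho_t(f,x)\geq2}\max\big(1,\,\rho_t(f,x)-q\big)\leq d\qquad\text{for all }t\in P .
$$
\end{prop}

\begin{proof}
Take $M\subset J^\ell\times P$, and replace $\mathcal T$ by the subspace of derivations which annihilate the coordinates of $t$. This subspace is closed under brackets, contains the derivatives with respect to the $u_\alpha$ with $|\alpha|>\ell$, and has codimension at most $d$. In the proof of Proposition \ref{formula} we now get
$$
\dim W\geq\dim M'-d=\dim J^{\ell+1}-\codim M,
$$
so that $\codim M\geq n+\dim\Rel$. Formula \eqref{variation} and all the other arguments are unchanged.

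For the second statement, a failure of the inequality gives distinct points with $\rho_t(f,x_i)>r_i$, where $r_i\leq d+q$ and $\sum k(r_i)=d+1$. We argue as for Theorem \ref{maps}, with a projection of index $Nn+d$.
\end{proof}

For example, let $\Phi$ be any submersion from $J^p$ to $\R^c$ and let $A_t=\Phi^{-1}(t)$. For a generic $f$, all the singularities of the map $\Phi\circ j^pf$ then have order at most $c+q$. Finiteness statements of this kind, for intersections with affine subspaces, are the subject of Thom's \emph{g\'eom\'etrie finie}, see \cite{CM}.

\section{The bifurcation set}\label{bifsec}

We denote by $\E_{y,t}$ and $\E_t$ the rings of smooth germs at the origin of $\R^n\times\R^d$ and $\R^d$, and Taylor series by a hat. We use the preparation theorem in the following form \cite[Chapter IX]{To}. If $I\subset\E_{y,t}$ is an ideal and finitely many germs span $\E_{y,t}/(I+(t))$ over $\R$, then they generate $\E_{y,t}/I$ as an $\E_t$-module. The same holds for formal power series.

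\begin{lem}\label{discr}
Let $F:(\R^n\times\R^d,0)\to(\R^c,0)$ be the germ of a submersion, and assume that $g=F(\cdot,0)$ has finite order $\rho$. Let $I\subset\E_{y,t}$ be generated by the components of $F$ and the $c\times c$ minors of $\partial_yF$. Then $I$ contains a function $h(t)$ which is not flat at $0$.
\end{lem}

\begin{proof}
By Lemma \ref{arcs} and Nakayama's lemma, $I+(t)$ contains $\mm^j$ for some $j$. So $\E_{y,t}/I$ is a finite $\E_t$-module, and $\R[[y,t]]/\hat I$ is a finite $\R[[t]]$-module.

We first claim that $\hat I\cap\R[[t]]\neq0$. Otherwise there is a prime ideal $\mathfrak p\supset\hat I$ with $\mathfrak p\cap\R[[t]]=0$. The fraction field $K'$ of $\R[[y,t]]/\mathfrak p$ is a finite extension of that of $\R[[t]]$. So $\partial/\partial t_i$ extends to a derivation $\delta_i$ of $K'$. The two derivations from $\R[[y,t]]$ to $K'$ given by
$$
S\longmapsto\delta_iS\qquad\text{and}\qquad S\longmapsto\partial_{t_i}S+\partial_yS\cdot\delta_iy
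$$
vanish on $\mathfrak p^2$ and agree on $\R[[t]][y]$. This ring maps onto $\R[[y,t]]/\mathfrak p^2$, by the preparation theorem, so the two derivations coincide. Since $\hat F=0$ in $K'$, the columns of $\partial_t\hat F$ are combinations of those of $\partial_y\hat F$. Hence $d\hat F$ has rank less than $c$ over $K'$. This is impossible, because one of its $c\times c$ minors is a unit.

By Borel's lemma, there are thus a non-flat germ $h_0(t)$ and a flat germ $\varphi(y,t)$ such that $h_0-\varphi\in I$. It remains to remove $\varphi$.

Multiplication by $y_i^j$ sends $\E_{y,t}/I$ into $(t)\cdot\E_{y,t}/I$. By the Cayley--Hamilton theorem, $I$ contains a monic polynomial $Q_i\in\E_t[y_i]$ whose lower coefficients vanish at $t=0$. The monomials $y^\alpha$ with $\alpha_i<\deg Q_i$ generate $\E_{y,t}/(Q_1,\dots,Q_n)$ over $\E_t$. By Weierstrass division, they form a basis of $\R[[y,t]]/(\hat Q_1,\dots,\hat Q_n)$ over $\R[[t]]$. So we can write
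$$
\varphi\,y^\alpha\equiv\sum_\beta R_{\alpha\beta}(t)\,y^\beta\pmod{Q_1,\dots,Q_n},
$$
and the $R_{\alpha\beta}$ are flat. Then $h_0y^\alpha\equiv\sum R_{\alpha\beta}y^\beta$ modulo $I$, so that $h=\det(h_0\,\mathrm{Id}-R)$ belongs to $I$. Its Taylor series is a power of $\hat h_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bif}]
A generic family satisfies \eqref{count}, and the map $(x,t)\mapsto j^p_xf_t$ is transverse to $A$. The second property is Thom's theorem for the preimage of $A$ in $J^p(X\times P,Y)$. So
$$
\Sigma=\{(x,t):\ j^p_xf_t\in A\}
$$
is a manifold, and the projection $\pi:\Sigma\to P$ is proper. Its critical points are the tangencies, and $\Delta$ is its set of critical values, which is closed.

Fix $t_0\in P$. The map $f_{t_0}$ has finitely many tangencies, all of finite order. For $t$ close to $t_0$, every tangency of $f_t$ is close to one of them. Apply Lemma \ref{discr} at each, with $F(y,t)=\Phi(j^p_{x+y}f_{t_0+t})$, and multiply the resulting functions. We get a function $h$ which vanishes on $\Delta$ near $t_0$ and has finite order $j$ at $t_0$.

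Choose coordinates such that $\partial_{t_i}^jh(t_0)\neq0$ for each $i$, and a cube around $t_0$ on which these derivatives do not vanish. By Lemma \ref{flat}, the zeros of $h$ in the cube lie in countably many hypersurfaces. By Rolle's theorem, each line parallel to an axis contains at most $j$ of them. The area formula, applied to the $d$ coordinate projections, shows that they have finite $(d-1)$-dimensional measure; compare \cite{B}. This proves the first point.

Near a point of $\Sigma$, the germ $(y,t)\mapsto(F(y,t),t)$ is contact equivalent both to the product of $g$ with an identity map and to the product of $\pi$ with an identity map. So all the germs of $\pi$ are finitely determined for contact equivalence, and Morse tangencies are non-degenerate critical points of $\pi$ when $d=1$.

If $P$ is compact, then so is $\Sigma$. We use two results of Mather \cite{M,GWPL}. A map on a compact manifold, all of whose germs are finitely determined for contact equivalence, has a proper stable unfolding. A proper stable map is a stratified submersion for locally finite Whitney stratifications of its source and target. The fibres of $\pi$ are fibres of the unfolding over a compact set, which meets finitely many connected strata. Thom's first isotopy lemma gives the second point.

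Let finally $d=1$. The set $\Delta$ is discrete by the first point, and each $f_t$ has at most one tangency by \eqref{count}. If $p\leq1$ or $A$ is non-degenerate, then $q=1$ and this tangency has order $2$. By Theorem \ref{jets}, the jets of corank at least $2$ lie in submanifolds of codimension $n+2$, so a generic path avoids them. By Lemma \ref{arcs}, the tangency is Morse. Thus $\pi$ is a proper Morse function with one critical point on each critical level.
\end{proof}

\section{Examples}\label{examples}

\subsection{The bound is optimal}\label{optimal}

\begin{prop}
Let $1\leq c\leq n$, $p\geq0$ and $r\geq1$. There are a submanifold $A\subset J^p(\R^n,\R)$ of codimension $c$ and a non-empty open set of families with $k(r)$ parameters, each of which contains a tangency of order larger than $r$. One can take $A$ non-degenerate or, if $p\geq1$, degenerate.
\end{prop}

Consequently, $k(r)$ cannot be replaced by a larger number in Theorems \ref{maps} and \ref{jets}.

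\begin{proof}
It is enough to treat $c=1$. For larger $c$, we add the equations $x_{n-c+2}=\dots=x_n=0$ and work on this subspace. Write $x=(x_1,x')$.

In the non-degenerate case, let $A$ be defined by $\partial_1^pf=0$. Then $g=\partial_1^pf$ is an arbitrary function, and we use the classical stable family
$$
g_t=|x'|^2+x_1^{r+1}+t_1+t_2x_1+\dots+t_rx_1^{r-1}.
$$

In the degenerate case, let $A$ be defined by $Tf=0$, where $T$ is the operator \eqref{taylor} acting on the variable $x_1$. It is degenerate at the jets with $x_1=0$ and $\partial_{x'}f=0$. We have
$$
Tf(x_1,x')=f(0,x')+O(x_1^{p+1}),\qquad T(x_1^j)=(-1)^p\binom{j-1}{p}x_1^j\quad\text{for }j>p .
$$
For $f$ close to $|x'|^2$ and small $x_1$, the function $Tf(x_1,\cdot)$ has a non-degenerate minimum at a point $\chi(x_1)$ near $0$. Its value $\psi_f(x_1)$ satisfies $\psi_f(x_1)=\psi_f(0)+O(x_1^{p+1})$. Consider the family with $k(r)$ parameters
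$$
f_t=|x'|^2+t_0+\sum_{p<j\leq r}t_jx_1^j .
$$
The map sending $t$ to the derivatives $\psi_{f_t}^{(j)}(0)$, for $j=0$ and $p<j\leq r$, is a linear isomorphism. Hence every nearby family contains a map $f$ with $\psi_f(x_1)=O(x_1^{r+1})$. Along the curve $(s,\chi(s))$, we have $Tf=\psi_f$ and $d(Tf)=(\psi_f',0)$. This curve gives an $r$-arc.
\end{proof}

\subsection{Non-Morse tangencies in generic paths}

Let $p\geq1$. By \eqref{count} and Lemma \ref{arcs}, the tangencies of a generic path with a hypersurface of $J^p$ have Milnor number at most $p^n$. To see that this is attained, let $A$ be defined by the vanishing of
$$
\mathbf Tf(x)=\sum_{|\alpha|\leq p}\frac{(-x)^\alpha}{\alpha!}\,\partial^\alpha f(x)=f(0)+O(|x|^{p+1}).
$$
The operator $\mathbf T$ multiplies homogeneous polynomials of degree $p+1$ by $(-1)^p$. Every path close to $f_t=t+\sum x_i^{p+1}$ contains a map with $f(0)=0$. For this map, $\mathbf Tf$ has an initial form close to $\pm\sum x_i^{p+1}$, so its Milnor number at $0$ is $p^n$.

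More generally, let $h$ be a finitely determined function germ with $h(0)=0$ and $dh(0)=0$, and let $p$ be at least its degree of determinacy. Define $A$ by $\mathbf Tf(x)+h(x)=0$. Then every path along which $f_t(0)$ changes sign has a tangency equivalent to $h$. So finite determinacy is the only restriction on the tangencies of generic paths which is valid for all hypersurfaces of all jet spaces.

\subsection{There is no stratification}

Let $n=1$, $p=3$ and $Y=\R^2$. Let $b$ be a smooth function whose zero set is a Cantor set $C$, and let $A$ be defined by the vanishing of
$$
g(x)=x^3-b\big(Tf^1(x)\big)\,x+Tf^2(x).
$$
Consider any family close to the family of constant maps $f_t=t$, for $t$ in a large disc. Then $\tau=f_t(0)$ is a coordinate on the parameter space, and
$$
g(x)=x^3-b(\tau_1)\,x+\tau_2+O(x^4).
$$
On $[-1,1]$ we have $g'''>0$, so $g''$ vanishes only at $0$. Hence $g$ has a triple zero in this interval if and only if $\tau\in C\times\{0\}$.

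Thus, for an open set of families, the tangencies of order $3$ occur on a Cantor set of parameters. The set $\tilde A_2$ is not a countable union of submanifolds: otherwise a generic family would be transverse to all of them, and this Cantor set would be a countable union of connected manifolds. For smooth $A$, a covering by submanifolds, as in Theorem \ref{jets}, is therefore the right form of the statement.

\end{document}
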